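\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
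\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\title{\(K\)-regularity of perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth algebra over a perfectoid ring is \(K\)-regular.
Antieau--Mathew--Morrow proved this in characteristic~\(p\) and, over a
perfectoid valuation ring, with \(p\)-adic coefficients. Our result is integral
and covers perfectoid Tate rings of characteristic zero, on which \(p\)-adic
coefficients give no information. The proof adapts Aoki's treatment of rings of
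continuous functions. Its analytic input is that, in a perfectoid Tate
\(\QQ_p\)-algebra, the radical of a principal ideal is generated by the
\(p\)-power roots of two elements of the tilt.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A ring \(R\) is called \emph{\(K\)-regular} if
\(K(R)\to K(R[T_1,\dots,T_n])\) is an equivalence for every~\(n\).
The name comes from regular noetherian rings, but some very large rings have
this property too, and often the reason is that their elements have roots.
Our subject is perfectoid rings, whose elements have roots only approximately.

For rings of continuous functions on compact Hausdorff spaces,
\(K\)-regularity goes back to Rosenberg~\cite{Ros}. The complex case is due to
him, Friedlander--Walker~\cite{FW}, and Cortiñas--Thom~\cite{CT}, and
Aoki~\cite{Aoki} extended it to all local fields and to smooth algebras.
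Valuation rings were treated by Kelly--Morrow~\cite{KM}.
Antieau--Mathew--Morrow~\cite{AMM} treated perfect \(\FF_p\)-algebras. They also
proved that \(K\to\KH\) is a \(p\)-adic equivalence on smooth algebras over a
perfectoid ring, provided that the latter is an algebra over a perfectoid
valuation ring. This leaves open whether perfectoid rings are \(K\)-regular.
In particular, it says nothing about the generic fiber, since the \(\NK\)-groups
of a \(\QQ\)-algebra are rational vector spaces. To our knowledge, the answer was
unknown even for \(\CC_p\langle T^{1/p^\infty}\rangle\).
We answer the question in full:

\begin{Theorem}\label{main}
Every smooth algebra over a perfectoid ring is \(K\)-regular.
In particular, perfectoid rings and perfectoid Tate rings are \(K\)-regular,
and their \(K\)-theory agrees with their homotopy \(K\)-theory.
\end{Theorem}

The proof rests on a statement about ideals that involves no \(K\)-theory:

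\begin{Theorem}\label{radical}
Let \(R\) be a perfectoid Tate \(\QQ_p\)-algebra. For every \(f\in R\), there are
\(g_1,g_2\in R^\flat\) such that
\[
\sqrt{fR}=\bigl((g_1^{1/p^n})^\sharp,\ (g_2^{1/p^n})^\sharp\bigm| n\geq0\bigr).
\]
Moreover, \(R/I\Lotimes_R R/I\simeq R/I\) holds for every radical ideal \(I\),
closed or not.
\end{Theorem}

We add some comments on the statements.

\begin{remark}
Theorem~\ref{main} concerns the nonconnective \(K\)-theory of the underlying
discrete ring, and the polynomial rings are not completed. It is thus different
from the homotopy invariance results for analytic \(K\)-theory~\cite{KSaT} or for
nuclear modules~\cite{Kim}.
\end{remark}

\begin{remark}
No closure is taken in Theorem~\ref{radical}. Its topological counterpart is the
theorem of Bhatt--Scholze that Zariski closed subsets are strongly Zariski closed
\cite[Theorem~7.4 and Remark~7.5]{BS}. For radical ideals containing~\(p\) in an
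integral perfectoid ring, related homological statements are due to
Bhatt--Iyengar--Ma~\cite{BIM}.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{main} does not use resolution of singularities. It
does not use the results of~\cite{AMM} either, and so it recovers those quoted above.
\end{remark}

\subsection{Methods}

The strategy is the one that Aoki~\cite{Aoki} devised for the ring
\(\mathcal{C}(X)\) of continuous functions. A class in \(\NK\) comes from an
algebra of finite type. There it dies after blowups and passage to closed
subschemes, by Kerz--Strunk--Tamme~\cite{KST}. On the side of \(\mathcal{C}(X)\),
a blowup loses no information, because it does not change the ideal of functions
vanishing on the center, and that ideal is \(\Tor\)-unital. The last fact is proved by dividing a function by the
square root of its absolute value.

Three things go wrong for a perfectoid ring~\(A\).
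\begin{enumerate}
\item There is no function \(|f|^{1/2}\). We construct a substitute: two elements
of the tilt whose maximum lies between \(|f|^{1+\epsilon}\) and \(|f|\).
They are interlacing lacunary series. Using two series to cover each other's gaps is a
classical device; see, e.g., Ramey--Ullrich~\cite{RU}.
\item Perfectoid identities hold after completion, whereas algebraic \(K\)-theory
sees uncompleted tensor products. We remove the completion by allowing an
arbitrarily small loss in the exponent of a monomial ideal. A perfect complex
then fits between the two exponents, and a perfect complex is already complete.
\item A blowup of \(\Spec A\) is not the spectrum of a ring of the same kind.
We therefore compare categories of almost modules on a tower of blowups.
\end{enumerate}
Along the way we prove a division lemma and a membership criterion for monomial
ideals. They are close in spirit to the perfectoid Riemann extension
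theorem~\cite{Bha} and the perfectoid Briançon--Skoda theorem~\cite{RS},
respectively. We include proofs of the forms that we need.

\subsection{Application: differential forms}

Cortiñas--Thom~\cite{CT} showed that the Hochschild--Kostant--Rosenberg formula
holds for \(\mathcal{C}(X)\). Theorem~\ref{main} has the analogous consequence, in which
no topology or completion is involved:

\begin{Theorem}\label{hkr}
Let \(R\) be a smooth algebra over a perfectoid Tate \(\QQ_p\)-algebra.
Then every derived exterior power of the cotangent complex \(L_{R/\QQ}\) is discrete.
Hence \(\Omega^n_{R/\QQ}\to\HH_n(R/\QQ)\) is an isomorphism for all~\(n\).
\end{Theorem}

\subsection*{Organization}

Sections~\ref{s:val}, \ref{s:mon}, and~\ref{s:roots} contain no \(K\)-theory.
They treat division, monomial ideals, and approximate roots, and they end with the proof
of Theorem~\ref{radical}. Section~\ref{s:blow} shows that blowups preserve
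relative \(K\)-theory. Theorems~\ref{main} and~\ref{hkr} are proved in
Section~\ref{s:main}.

\subsection*{Conventions}

Rings are commutative. We fix a prime \(p\) and put \(\Lambda=\ZZ[1/p]\).
All exponents of ring elements lie in~\(\Lambda\).

Perfectoid rings are those of \cite[Definition~3.5]{BMS}. They are
\(p\)-adically complete and reduced \cite[\S2.1]{CS}, and they include the perfect
\(\FF_p\)-algebras. A perfectoid Tate ring \(R\) is obtained from the perfectoid
ring \(R^\circ\) by inverting one element \cite[Lemma~3.20]{BMS}, so it is a
smooth \(R^\circ\)-algebra.

Throughout, \(A\) is a perfectoid ring. For \(g\in A^\flat\), when computing
in an \(A\)-algebra we write \(g^a\) for \((g^a)^\sharp\).
The symbol \((-)^\wedge\) denotes derived \(p\)-completion.

\section{Valuations}\label{s:val}

In this paper, a \emph{valuation} on a ring \(C\) is an additive valuation
\(v\colon C\to[0,\infty]\) with \(v(p)>0\). We allow \(v(p)=\infty\).

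\subsection{Division}

We use the following case of arc descent; see \cite[Remark~8.9 and
Proposition~8.10]{BS}.

\begin{theorem}[Bhatt--Scholze]\label{arc}
Every perfectoid ring \(C\) maps to a product \(C'=\prod_iV_i\) of
\(p\)-adically complete valuation rings of rank \(\leq1\) such that \(C'\) and
\(C''=(C'\Lotimes_CC')^\wedge\) are perfectoid and \(C\) is the equalizer of
\(C'\rightrightarrows C''\).
\end{theorem}

\begin{lemma}\label{divide}
Let \(C\) be a perfectoid ring and \(f,h\in C\). Suppose that, for some
\(\eta>0\), we have \(v(h)\geq(1+\eta)v(f)\) for all valuations \(v\) on~\(C\).
Then \(h\in fC\).
\end{lemma}

\begin{proof}
A reduced \(C\)-algebra contains at most one element \(w\) that satisfies
\(fw=h\) and is nilpotent modulo~\(f\). Indeed, the difference of two such elements
is killed by \(f\) and is nilpotent modulo~\(f\), so it is nilpotent.

Take an integer \(N\geq1/\eta\). In \(V_i\), put \(w_i=h/f\) if \(f\neq0\) and
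\(w_i=0\) otherwise. Then \(fw_i=h\) and \(w_i^N\in fV_i\). So \(w=(w_i)_i\) is
such an element of~\(C'\). Its two images in the reduced ring \(C''\) agree, and
hence \(w\in C\).
\end{proof}

\subsection{Tilting}

Fix \(\varpi\in A^\flat\) such that \(\varpi^\sharp\) is a unit multiple of~\(p\)
\cite[Lemma~3.9]{BMS}. Then \(A^\flat\) is \(\varpi\)-adically complete and
\(A^\flat/\varpi\simeq A/p\). Let \(\cM\) be the set of valuations on \(A\) with
\(v(p)=1\). The rule \(v(g)=v(g^\sharp)\) identifies it with the set of
valuations on \(A^\flat\) with \(v(\varpi)=1\) \cite[Theorem~3.3.7]{KL}.

\begin{theorem}[Scholze, Kedlaya--Liu]\label{approx}
For \(f\in\sqrt{pA}\) and an integer \(d\geq1\), there is
\(g\in\sqrt{\varpi A^\flat}\) such that \(\min(v(g),d)=\min(v(f),d)\) for all
\(v\in\cM\).
\end{theorem}

\begin{proof}
The approximation lemma (\cite[Corollary~6.7]{Sch}, \cite[Corollary~3.6.7]{KL})
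for the perfectoid Tate ring \(A[1/p]\) gives such a \(g\) in
\(A^\flat[1/\varpi]\). Since \(v(g)\) has a positive lower bound on \(\cM\), this
element is topologically nilpotent. It therefore lifts to
\(\varpi^{1/p^n}A^\flat\) for large~\(n\).
\end{proof}

\section{Monomial ideals}\label{s:mon}

\begin{definition}
A \emph{system} is a nonempty finite family \(G=(g_1,\dots,g_r)\) in \(A^\flat\).
It makes \(A\) an algebra over \(P=\ZZ[T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}]\).
For a real number~\(a\), let \(\fm^{\geq a}\) and \(\fm^{>a}\) be the ideals of
\(P\) spanned by the monomials of total degree \(\geq a\) and \(>a\).
We write \(G^{\geq a}B\) and \(G^{>a}B\) for the ideals that they generate in an
\(A\)-algebra~\(B\). We put \(v(G)=\min_iv(g_i)\).
\end{definition}

The goal of this section is the following:

\begin{theorem}\label{monomial}
Let \(G\) be a system.
\begin{enumerate}
\item\label{i:tor} For \(a\geq0\), the complex \(A\Lotimes_P(P/\fm^{>a})\) is
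discrete. Equivalently, \(A\Lotimes_P\fm^{>a}\) is discrete and injects into~\(A\).
\item\label{i:skoda} Let \(a>b\geq0\) and \(h\in A\). If \(v(h)\geq a\,v(G)\) for
all valuations \(v\) on \(A\), then \(h\in G^{\geq b}A\).
\end{enumerate}
\end{theorem}

\subsection{The Rees algebra}

For \(a\in\Lambda\), put \(M_a=A\Lotimes_P\fm^{\geq a}\) and \(C_a=M_a^\wedge\).
Note that \(M_0=C_0=A\). Consider the extended Rees algebra
\[
\tilde P=\bigoplus_{a\in\Lambda}\fm^{\geq a}\tau^a,
\]
and put \(s=\tau^{-1}\in\tilde P\). Each \(C_a\) is a direct summand of
\(C=(A\Lotimes_P\tilde P)^\wedge\). For \(b<a\), multiplication by \(s^{a-b}\) induces the
transition map \(C_a\to C_b\).

\begin{lemma}\label{rees}
The derived ring \(C\) is a perfectoid ring. In particular, it is discrete and reduced.
\end{lemma}

\begin{proof}
Write \(A=W(A^\flat)/\xi\) with \(\xi\) distinguished. The Teichmüller map makes
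\(W(A^\flat)\) a \(P\)-algebra. Both \(P\) and \(\tilde P\) are monoid algebras of
uniquely \(p\)-divisible monoids, so their reductions modulo \(p\) are perfect.
Derived tensor products of perfect \(\FF_p\)-algebras are discrete and perfect
\cite[Lemma~3.16]{BSW}. Thus \(D=A^\flat\Lotimes_{P/p}\tilde P/p\) is a perfect
ring, and \((W(A^\flat)\Lotimes_P\tilde P)^\wedge=W(D)\).

It follows that \(C\) is the derived quotient of \(W(D)\) by~\(\xi\). This
quotient does not change when we complete \(D\) along the image of \(\xi\), as
can be checked modulo~\(p\). After that completion, \(\xi\) is a distinguished
nonzerodivisor and the quotient is perfectoid \cite[Theorem~3.10]{BS}.
\end{proof}

\begin{lemma}\label{sandwich}
For \(0\leq b<a\) in \(\Lambda\), there is a map \(C_a\to M_b\) such that both
composites of consecutive arrows in \(M_a\to C_a\to M_b\to C_b\) are the
transition maps.
\end{lemma}

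\begin{proof}
Take \(n\) with \(p^nb\in\ZZ\) and \(r/p^n\leq a-b\). The ideal
\(\fn=(T_1^{1/p^n},\dots,T_r^{1/p^n})^{p^nb}\) satisfies
\(\fm^{\geq a}\subset\fn\subset\fm^{\geq b}\). It comes by flat base change from
a regular noetherian ring, so it is a perfect complex over~\(P\).
Hence \(A\Lotimes_P\fn\) is derived \(p\)-complete, and
\(M_a\to A\Lotimes_P\fn\) factors through~\(C_a\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monomial}]
By Lemma~\ref{sandwich}, we have
\(A\Lotimes_P\fm^{>a}=\varinjlim_{b>a}M_b=\varinjlim_{b>a}C_b\), which is discrete.
If \(x\in C_b\) maps to zero in \(C_0=A\), then \(s^bx=0\) in~\(C\). Since \(C\) is
reduced, \(s^{b/p^n}x=0\) for all~\(n\). So \(x\) dies in the colimit.
This proves~\eqref{i:tor}.

For \eqref{i:skoda}, we may increase \(b\) and assume \(b\in\Lambda\). Take
\(c\in\Lambda\) with \(b<c<a\). Each \(T_i\) is divisible by \(s\) in~\(\tilde P\).
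Hence \(v(h)\geq a\,v(s)\) for all valuations on~\(C\), and Lemma~\ref{divide}
gives \(h\in s^cC\). Projecting to degree~\(0\), we see that \(h\) is in the image
of \(C_c\to A\). That map factors through \(M_b\), whose image is \(G^{\geq b}A\).
\end{proof}

\subsection{Monomial quotients}

By a \emph{monomial quotient} of \(A\) we mean a ring of the form
\(A/G_0^{>0}A\) for a system~\(G_0\). The ring \(A\) itself is one.

\begin{corollary}\label{quotient}
Let \(B\) be a monomial quotient and \(G\) a system.
Then \(B\) is reduced, \(B/G^{>0}B\) is a monomial quotient, and
\(B\Lotimes_P(P/\fm^{>a})\) is discrete for all \(a\geq0\).
\end{corollary}

\begin{proof}
Write \(B=A/G_0^{>0}A\). If \(h^m\in G_0^{\geq a}A\) with \(a>0\), then
\(v(h)\geq(a/m)v(G_0)\) for all~\(v\). So \(h\in G_0^{>0}A\) by
Theorem~\ref{monomial}\eqref{i:skoda}, and \(B\) is reduced. The ring
\(B/G^{>0}B\) is the monomial quotient for the union of \(G_0\) and~\(G\).

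Let \(P_0\) be the ring attached to \(G_0\). Theorem~\ref{monomial}\eqref{i:tor}
gives \(B=A\Lotimes_{P_0}\ZZ\), so that
\[
B\Lotimes_P(P/\fm^{>a})=A\Lotimes_{P_0\otimes P}(P/\fm^{>a}).
\]
The kernel of \(P_0\otimes P\to P/\fm^{>a}\) is the increasing union over \(n\) of
the ideals spanned by the monomials of bidegree \((e_0,e)\) with \(p^ne_0+e>a\).
The \(n\)th of these is the ideal \(\fm^{>a}\) for the system
\((G_0^{1/p^n},G)\). We conclude by Theorem~\ref{monomial}\eqref{i:tor}.
\end{proof}

\section{Approximate roots}\label{s:roots}

We now show that principal ideals are close to monomial ones:

\begin{theorem}\label{roots}
For \(f\in\sqrt{pA}\) and \(0<\epsilon<1\), there is a system \(G\) with two members such that
\[
G^{\geq1+\epsilon}A\subset fA\subset G^{\geq1-\epsilon}A.
\]
\end{theorem}

For \(v\in\cM\), we abbreviate \(v(f)\) to \(\varphi\). Theorem~\ref{approx} gives
no control where \(\varphi>d\). The first step is to get a one-sided bound there.

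\begin{lemma}\label{onesided}
Let \(0<b'<b\) be in \(\Lambda\) and let \(D>0\). There is
\(u\in\sqrt{\varpi A^\flat}\) such that, for all \(v\in\cM\), we have
\(v(u)\geq b'\varphi\), and \(v(u)=b\varphi\) whenever \(\varphi\leq D\).
\end{lemma}

\begin{proof}
Choose \(b=b_0>b_1>\dots>b'\) in \(\Lambda\) and integers \(e_k>bD\) tending to
infinity. Choose integers \(D<d_0<d_1<\cdots\) with
\(d_k(b_k-b_{k+1})\geq2e_k\). Let \(g_k\) be given by Theorem~\ref{approx} for
\(d=d_k\). Starting from \(u_0=g_0^b\), we construct elements
\[
u_k\in g_k^{b_k}A^\flat
\qquad\text{with}\qquad
u_k-u_{k+1}\in\varpi^{e_k}A^\flat.
\]

Given \(u_k\), consider the system \(H=(g_{k+1},\varpi^{d_k})\) for the perfectoid
ring \(A^\flat\). For \(v\in\cM\), we have
\[
v(u_k)\geq b_k\min(\varphi,d_k)=b_k\,v(H).
\]
The inequality \(v(u_k)\geq b_k\,v(H)\) also holds for valuations on \(A^\flat\) with \(v(\varpi)=0\),
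because then \(v(H)=0\), and for those with \(v(\varpi)=\infty\), because then \(v(u_k)=\infty\).
So \(u_k\in H^{\geq(b_k+b_{k+1})/2}A^\flat\) by
Theorem~\ref{monomial}\eqref{i:skoda}. Each monomial in this ideal is divisible by
\(g_{k+1}^{b_{k+1}}\) or by \(\varpi^{e_k}\). This gives \(u_{k+1}\).

Let \(u\) be the limit of the \(u_k\). For every \(k\), we have
\(v(u)\geq\min(b'\varphi,\,b'd_k,\,\inf_{j\geq k}e_j)\). Hence
\(v(u)\geq b'\varphi\). If \(\varphi\leq D\), then
\(v(u_0)=b\varphi<v(u-u_0)\), and so \(v(u)=b\varphi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{roots}]
Choose \(1+\epsilon\geq\beta_1>\beta_2>\dots>1\) in~\(\Lambda\).
Put \(c_1=c_2=0\), \(\lambda_1=0\), and \(\lambda_2=1\). For \(k\geq3\), choose
first an integer \(c_k\) and then an integer \(\lambda_k>\lambda_{k-1}\) such that
\[
c_k>c_{k-2}+\beta_1\lambda_{k-1},
\qquad
(\beta_{k-1}-\beta_k)\lambda_k>c_k.
\]
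Let \(u_k\) be given by Lemma~\ref{onesided} for
\((b,b',D)=(\beta_k,\beta_{k+1},\lambda_{k+1})\). Define \(G=(g_1,g_2)\) by
\[
g_1=\sum_{k\text{ odd}}\varpi^{c_k}u_k,
\qquad
g_2=\sum_{k\text{ even}}\varpi^{c_k}u_k.
\]
Both series converge to elements of \(\sqrt{\varpi A^\flat}\). We claim that
\begin{equation}\label{e:two}
v(f)\leq v(G)\leq(1+\epsilon)v(f)
\end{equation}
for every valuation on~\(A\). If \(v(p)=\infty\), all three terms are infinite.
We may thus assume \(v\in\cM\). The first inequality holds term by term.

For the second, we may assume \(\lambda_k\leq\varphi\leq\lambda_{k+1}\) for some~\(k\).
The \(k\)th term then has valuation \(c_k+\beta_k\varphi\), which is at most
\((1+\epsilon)\varphi\). An earlier term of the same series has valuation at least
\(\beta_{k-1}\varphi>c_k+\beta_k\varphi\). A later one has valuation at least
\(c_{k+2}>c_k+\beta_k\varphi\). So the series containing the \(k\)th term has
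valuation \(c_k+\beta_k\varphi\). This proves~\eqref{e:two}.

By \eqref{e:two} and Lemma~\ref{divide}, every monomial in \(G\) of degree
\(\geq1+\epsilon\) lies in~\(fA\). By \eqref{e:two} and
Theorem~\ref{monomial}\eqref{i:skoda}, we have \(f\in G^{\geq1-\epsilon}A\), since
\(1-\epsilon<1/(1+\epsilon)\).
\end{proof}

\begin{corollary}\label{rootsB}
Let \(B\) be a monomial quotient and \(x\in B\). Suppose that \(x\in\sqrt{pB}\) or
that \(pB=0\). For each \(0<\epsilon<1\), there is a system \(G\) with
\[
G^{\geq1+\epsilon}B\subset xB\subset G^{\geq1-\epsilon}B.
\]
For such a system, \(\sqrt{xB}=G^{>0}B\).
\end{corollary}

\begin{proof}
The ideal \((\varpi)^{>0}B\) is radical by Corollary~\ref{quotient}, so it equals
\(\sqrt{pB}\). In the first case, \(x\) therefore lifts to \(\sqrt{pA}\), and
Theorem~\ref{roots} applies. In the second case, \(x\) is the image of some
\(g^\sharp\), and we take \(G=(g)\). The last claim holds because \(G^{>0}B\) is radical.
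\end{proof}

\begin{proof}[Proof of Theorem~\ref{radical}]
Take \(A=R^\circ\). After multiplying \(f\) by a power of \(p\), we have
\(f\in pA\), and Theorem~\ref{roots} gives \(\sqrt{fR}=G^{>0}R\).
It follows that every radical ideal is a filtered union of ideals \(G^{>0}R\).
For \(B=A/G^{>0}A=A\Lotimes_P\ZZ\), the complex
\(B\Lotimes_AB=B\Lotimes_P\ZZ\) is discrete by Corollary~\ref{quotient}, and so it
equals~\(B\). Now invert \(p\) and pass to the colimit.
\end{proof}

\section{Excision for blowups}\label{s:blow}

From now on, we fix a finitely generated ring \(S_0\), a map \(S_0\to A\), and a
smooth \(S_0\)-algebra \(R_0\). For a quasicompact quasiseparated (derived)
\(S_0\)-scheme \(X\), we put
\[
E(X)=\NK(X\otimes_{S_0}R_0).
\]
This functor satisfies Zariski descent and takes cofiltered limits with affine
transition maps to colimits~\cite{TT}. We write \(E(X,Z)\) for the fiber of
\(E(X)\to E(Z)\), and \(E(B,J)\) for the fiber of \(E(B)\to E(B/J)\).

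In this section, \(B\) is a monomial quotient of \(A\) and \(f\) is an element
of~\(B\). We assume that \(f\in pB\) or \(pB=0\), and we put \(J=\sqrt{fB}\).
Corollary~\ref{rootsB} then applies to every element of~\(J\).
For a \(B\)-scheme \(X\), let \(\partial X\) be the closed subscheme defined by \(J\cO_X\).

\begin{theorem}\label{blowup}
Let \(\fb\subset B\) be a finitely generated ideal with \(\sqrt\fb=J\).
There is a cofiltered diagram \((X_G)_G\) of quasicompact quasiseparated
\(B\)-schemes with the following properties.
\begin{enumerate}
\item\label{i:inv} The ideal \(\fb\cO_{X_G}\) is invertible.
\item\label{i:eq} The map \(E(B,J)\to\varinjlim_GE(X_G,\partial X_G)\) is an equivalence.
\item\label{i:red} If \(\fd\subset\sqrt{J\cO_{X_G}}\) is a quasicoherent ideal of finite type,
then \(\fd\cO_{X_{G'}}\subset J\cO_{X_{G'}}\) for some \(X_{G'}\to X_G\) in the diagram.
\end{enumerate}
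\end{theorem}

\subsection{Almost modules}

A \emph{pair} is a quasicompact quasiseparated scheme \(X\) with a flat
quasicoherent ideal \(J_X\) satisfying \(J_X^2=J_X\). We write \(\partial X\) for
its vanishing locus. A morphism of pairs is a morphism \(\pi\colon X'\to X\)
inducing \(\pi^*J_X\simeq J_{X'}\). The algebra \(\cO_{\partial X}\) is idempotent
in \(\D(X)\). So \(\D(X)\to\D(\partial X)\) is a localization, and its kernel
\(\D(X)^a\) consists of the objects \(M\) with \(J_X\otimes M\simeq M\).

We use the same notation for a cofiltered diagram \(X=(X_\lambda)_\lambda\) of pairs. In that case,
\(\D(X)=\Ind(\varinjlim\Perf(X_\lambda))\) and
\(E(X,\partial X)=\varinjlim E(X_\lambda,\partial X_\lambda)\).

\begin{lemma}\label{excision}
Let \(\pi\colon X'\to X\) be a morphism of pairs, or of cofiltered diagrams of
pairs, over~\(S_0\). If \(\pi^*\colon\D(X)^a\to\D(X')^a\) is an equivalence, then so is
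\(E(X,\partial X)\to E(X',\partial X')\).
The hypothesis holds for an affine morphism of pairs with \(J_X\simeq\pi_*J_{X'}\).
\end{lemma}

\begin{proof}
By the projection formula, \(\pi_*\) carries \(\D(X')^a\) into \(\D(X)^a\). So it
is inverse to \(\pi^*\) on these subcategories. Consider the functor
\[
\D(X)\to\D(X')\times_{\D(\partial X')}\D(\partial X).
\]
Its right adjoint sends \((M',N)\) to an extension of \(N\) by
\(\pi_*(J_{X'}\otimes M')\). Hence the unit is an equivalence. The right adjoint
is also conservative: if the extension vanishes, then tensoring with
\(\cO_{\partial X}\) gives \(N=0\), and then \(M'=0\).
So the functor is an equivalence.

Tamme's excision theorem \cite[Theorem~18]{Tam} says that a localizing invariant
gives a cartesian square on the compact objects of a cartesian square of this kind,
in which \(\D(X')\to\D(\partial X')\) is a localization. Both conditions persist
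after base change to \(R_0\) or \(R_0[T]\). This gives the first claim.

For the last claim, \(\pi_*\) is conservative, and the unit is an
equivalence on \(\D(X)^a\) by the projection formula.
\end{proof}

\subsection{Monomial blowups}

We call a system \(G\) \emph{admissible} if \(G^{>0}B=J\). Such systems exist by
Corollary~\ref{rootsB}. Since \(G^{>0}B\) is always radical, admissibility only
means that \(G\) generates an ideal with radical~\(J\). In particular, the
pairwise products of the members of two admissible systems form an admissible system.

For admissible \(G=(g_1,\dots,g_r)\), let \(Y_G\) be the limit over \(n\) of the
blowups of \(\Spec B\) in \((g_1^{1/p^n},\dots,g_r^{1/p^n})\). It is the scheme with
affine charts
\[
B_i=B[(g_j/g_i)^{1/p^\infty}\mid 1\leq j\leq r]\subset B[1/g_i].
\]
On this chart, \(G^{\geq a}\cO_{Y_G}\) is generated by \(g_i^a\) for
\(a\in\Lambda_{>0}\). Hence \(J\cO_{Y_G}\) is an increasing union of invertible
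ideals and makes \(Y_G\) a pair. The scheme attached to the product of two systems
dominates those attached to the factors. So the \(Y_G\) form a cofiltered diagram of pairs.

\begin{proposition}\label{toric}
The map \(E(B,J)\to E(Y_G,\partial Y_G)\) is an equivalence.
\end{proposition}

\begin{proof}
Take the blowup square of \(\Spec\ZZ[T_1^{1/p^n},\dots,T_r^{1/p^n}]\) along the
origin and form its derived base change to~\(B\). The functor \(E\) takes the result to a
cartesian square, by the derived blowup formula
(\cite[Theorem~3.7]{KST}, \cite{Kha}). Pass to the limit over~\(n\).
The center becomes \(B\Lotimes_P\ZZ=B/J\), by Corollary~\ref{quotient}. The blowup
becomes a derived scheme \(\tilde Y\) with charts \(B\Lotimes_PP_i\), where
\[
P_i=\ZZ[T_i^{1/p^\infty},(T_j/T_i)^{1/p^\infty}\mid j\neq i].
\]
The exceptional divisor has charts \(B\Lotimes_P(P_i/\fn_i)\), where
\(\fn_i=(T_i^{1/p^\infty})\subset P_i\).

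The ring \(P\) acts on \(P_i/\fn_i\) through \(\ZZ\), so
\(B\Lotimes_P(P_i/\fn_i)\) is discrete. Moreover,
\(\fn_i=\bigcup_aT_i^{-a}\fm^{>a}\). By Corollary~\ref{quotient}, the complex
\(B\Lotimes_P\fn_i\) is therefore discrete and injects into \(B[1/g_i]\).
Its image is \(\bigcup_ag_i^{-a}G^{>a}B=JB_i\).

Thus \(\tilde Y\) is an ordinary scheme. It is a pair, since \(\fn_i\) is flat and
idempotent, and we have \(E(B,J)\simeq E(\tilde Y,\partial\tilde Y)\).
The closed immersion \(Y_G\to\tilde Y\) identifies the two ideals, so
Lemma~\ref{excision} finishes the proof.
\end{proof}

\subsection{Local rings of the limit}

Let \(W=\varprojlim_GY_G\), taken in locally ringed spaces. Its underlying space
is spectral. Fix an admissible system \(G_1\).

Let \(O\) be a local ring of \(W\) with \(JO\neq O\). Let \(u\) be a member of
\(G_1\) whose chart contains the given point. Then \(u\) is a nonzerodivisor in
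the maximal ideal of \(O\), and \(JO=\bigcup_{a>0}u^aO\).

We say that \(y\in O[1/u]\) \emph{has order} \(\gamma\in\RR\cup\{\infty\}\) if
\[
y\in u^aO\quad\text{for all }a<\gamma,
\qquad
u^a\in yO\quad\text{for all }a>\gamma.
\]
The order is unique if it exists, and it is additive on products. If a unit of
\(O[1/u]\) has an order, that order is finite, and its inverse has the opposite order.

\begin{lemma}\label{order}
Every element of \(O[1/u]\) has an order.
\end{lemma}

\begin{proof}
First consider \(g\in A^\flat\) whose image in \(B\) lies in~\(J\). For \(c>0\), the
system \((g,G_1^c)\) is admissible. Hence \((g,u^c)O\) is invertible, and one of
\(g\) and \(u^c\) divides the other. So \(g\) has an order.
The same holds for each \(g^a\) with \(a>0\), and \(\ord(g^a)=a\ord(g)\) by additivity.

Next consider \(x\in J\), and put \(\gamma=\sup\{a\mid x\in u^aO\}\). We may assume
\(\gamma<\infty\). Take \(G\) as in Corollary~\ref{rootsB} for a small
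\(\epsilon\in\Lambda\). Its members lie in~\(J\). Let \(g\) be one of least order.
From \(x\in G^{\geq1-\epsilon}B\) we get \((1-\epsilon)\ord(g)\leq\gamma\).
From \(g^{1+\epsilon}\in xB\) we then get \(u^a\in xO\) for all
\(a>\gamma(1+\epsilon)/(1-\epsilon)\). As \(\epsilon\) is arbitrary, \(x\) has order~\(\gamma\).

Finally, the description of the charts shows that every element of \(O[1/u]\) is a
unit of \(O\) times a fraction \(x/x'\), where \(x,x'\in J\) and \(x'\) is
invertible in \(O[1/u]\).
\end{proof}

It follows that \(O'=\{y\mid\ord(y)\geq0\}\) is a subring of \(O[1/u]\) containing
\(O\), and that \(JO=\{y\mid\ord(y)>0\}\) is a prime ideal of~\(O'\).

\begin{corollary}\label{fiber}
Let \(\fb\) be as in Theorem~\ref{blowup}, and let \(Z\) be the blowup of \(\Spec O\)
in~\(\fb O\). Then \(J\cO_Z\) is a radical ideal and \(R\Gamma(Z,J\cO_Z)=JO\).
\end{corollary}

\begin{proof}
Let \(\gamma\) be the least order of a member of a finite generating set of~\(\fb\).
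Since \(\sqrt\fb=J\), we have \(0<\gamma<\infty\). A generator of larger order is a
multiple in \(O\) of one of order~\(\gamma\). So \(\fb O\) is generated by elements
\(b_i\) of order exactly~\(\gamma\). The corresponding charts of \(Z\) and their
intersections are spectra of subrings \(O''\subset O[1/u]\) generated over \(O\)
by ratios \(b_j/b_i\). Thus \(O\subset O''\subset O'\), and \(JO''=JO\) is prime
in~\(O''\). In particular, the Čech complex of \(J\cO_Z\) is the cochain complex of a simplex with
coefficients in~\(JO\).
\end{proof}

The conclusion of Corollary~\ref{fiber} is trivially true at the points of \(W\) where \(JO=O\).

\subsection{Arbitrary blowups}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Let \(X_G\) be the blowup of \(Y_G\) in~\(\fb\), so that \eqref{i:inv} holds.
We obtain a morphism \(\pi\colon X\to Y\) between the diagrams of pairs
\(X=(X_G)_G\) and \(Y=(Y_G)_G\). The local rings of \(\varprojlim X_G\) are local
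rings of the schemes \(Z\) in Corollary~\ref{fiber}. Hence the image of \(\fd\)
modulo \(J\) vanishes at all points of the limit. By quasicompactness, it vanishes
on some \(X_{G'}\). This proves~\eqref{i:red}.

By Proposition~\ref{toric} and Lemma~\ref{excision}, property \eqref{i:eq} follows
if \(\pi^*\colon\D(Y)^a\to\D(X)^a\) is an equivalence.

We first show that it is fully faithful. The source is generated by the objects
\(J_Y\otimes F\) with \(F\) perfect, and \(\pi_*\) preserves colimits.
It is therefore enough to see that
\[
\varinjlim_GR\Gamma(Y_G,J_{Y_G}\otimes F)\to
\varinjlim_GR\Gamma(X_G,J_{X_G}\otimes\pi^*F)
\]
is an equivalence for every perfect complex \(F\) on some~\(Y_G\).
Compute the direct images along \(X_G\to Y_G\) by the Čech complexes for a fixed
generating set of~\(\fb\). Cohomology commutes with cofiltered limits of spectral
spaces \cite[Tag~0A37]{Stacks}. So the map is obtained by applying \(R\Gamma(W,-)\) to a map of
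bounded complexes of sheaves. On stalks, the latter is the tensor product of \(F\) with
\(JO\to R\Gamma(Z,J\cO_Z)\), which is an equivalence by Corollary~\ref{fiber}.

We now show that it is essentially surjective. The line bundle \(\fb\cO_{X_G}\) is
relatively very ample over~\(Y_G\). Hence \(\D(X)^a\) is generated by the objects
\(J_X\otimes\pi^*F\otimes(\fb\cO_X)^{\otimes n}\) with \(F\) perfect and \(n\geq0\).
The image of \(\pi^*\) is closed under colimits and tensor products. So it suffices to
show that it contains \(J_X\otimes\fb\cO_X\).

For \(\delta\in\Lambda_{>0}\), let \(I^\delta\) be the invertible ideal \(G_1^{\geq\delta}\cO_W\).
We claim that there is an invertible ideal \(\fc_\delta\subset\cO_W\) with
\begin{equation}\label{e:between}
I^\delta\fb\subset\fc_\delta\subset I^{\delta/p}\fb.
\end{equation}
Fix \(N\in\NN\) with \(G_1^{\geq N}B\subset\fb\). Take \(\epsilon\in\Lambda\cap(0,1)\) with
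\(2\epsilon N/(1-\epsilon)<\delta/2\). Apply Corollary~\ref{rootsB} to each
member of a finite generating set of~\(\fb\), and let \(H\) be the union of the resulting systems.
It is admissible. On \(W\), the ideals \(H^{\geq a}\cO_W\) are locally generated by
the powers \(h^a\) of one member \(h\) of~\(H\). Hence
\[
H^{\geq1+\epsilon}\cO_W\subset\fb\cO_W\subset H^{\geq1-\epsilon}\cO_W.
\]
In a local ring \(O\) with \(JO\neq O\), this gives \((1-\epsilon)\ord(h)\leq N\).
Thus \(\ord(h^{2\epsilon})<\delta/2\leq\delta-\delta/p\), and \(h^{2\epsilon}\) divides
\(u^{\delta-\delta/p}\). So \(\fc_\delta=I^\delta H^{\geq1-\epsilon}\cO_W\)
satisfies~\eqref{e:between}.

All ideals in \eqref{e:between} are of finite type, so these inclusions already hold
on some~\(Y_G\). They give
\[
J_X\otimes\fb\cO_X
=\varinjlim_kI^{1/p^k}\fb\cO_X
=\pi^*\Bigl(\varinjlim_k\fc_{1/p^k}\Bigr).
\]
The left side does not change when tensored with \(J_X\). It is therefore the image of
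the object \(J_Y\otimes\varinjlim_k\fc_{1/p^k}\) of \(\D(Y)^a\).
\end{proof}

\section{\(K\)-theory of perfectoid rings}\label{s:main}

We keep the functor \(E\) of Section~\ref{s:blow}. We first kill classes on
schemes of finite type, and then use Theorem~\ref{blowup} to transfer their vanishing to~\(A\).

\subsection{Schemes of finite type}

The functor \(E\) vanishes on regular noetherian rings. For singular rings we have
\cite[Proposition~6.4]{KST}, of which we state the case that we need:

\begin{theorem}[Kerz--Strunk--Tamme]\label{kst}
Let \(S\) be a reduced finitely generated \(S_0\)-algebra. Every class in
\(E_*(S)\) vanishes on some projective birational modification of \(\Spec S\).
\end{theorem}

In particular, \(E\) vanishes on valuation rings. Indeed, a class comes from a
finitely generated subalgebra, and the valuative criterion lifts the valuation ring
to the modification.

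The following is a variant of Dahlhausen's results on Zariski--Riemann spaces~\cite{Dah}.

\begin{proposition}\label{zr}
Let \(S\) be a finitely generated \(S_0\)-algebra and \(f\in S\) an element such
that \(S[1/f]\) is regular. Let \(V\) run over the blowups of \(\Spec S\) in ideals with
radical \(\sqrt{fS}\), and let \(D_V\subset V\) be the reduced vanishing locus
of~\(f\). Then \(\varinjlim_VE(V,D_V)=0\).
\end{proposition}

\begin{proof}
We show that \(\varinjlim E(V)\) and \(\varinjlim E(D_V)\) both vanish. They are
the global sections of sheaves of spectra on \(\varprojlim V\) and \(\varprojlim D_V\).
These spaces are cofiltered limits of noetherian spectral spaces of dimension \(\leq\dim S\), so
they have finite homotopy dimension \cite[Corollary~3.11 and Theorem~3.12]{CM}.
It thus suffices to prove that \(E(O)=0\) and \(E(O/\sqrt{fO})=0\) for each local
ring \(O\) of \(\varprojlim V\). This is clear if \(f\) is a unit of~\(O\), so assume that it is not.

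The element \(f\) is a nonzerodivisor in \(O\). Every finitely generated ideal of
\(O\) that contains a power of \(f\) is principal, since it is blown up in the limit.
Put \(\fp=\bigcap_nf^nO\). Every element of \(O\) outside \(\fp\) then divides a power of~\(f\).
It follows that \(O[1/f]\) is local with maximal ideal~\(\fp\), and that
\(\bar O=O/\fp\) is a valuation ring. The ring \(O/\sqrt{fO}\) is a quotient of
\(\bar O\) by a prime ideal, so it is a valuation ring as well.

Finally, \(f\) is a nonzerodivisor in both \(O\) and \(\bar O\), and
\(O/f=\bar O/f\). By the excision theorem of Thomason--Trobaugh \cite[Theorem~7.1]{TT},
\[
E(O)\simeq E(O[1/f])\times_{E(\bar O[1/f])}E(\bar O).
\]
All three terms vanish, as \(O[1/f]\) is a localization of the regular ring \(S[1/f]\).
\end{proof}

\subsection{\(K\)-regularity}

We prove a statement about all monomial quotients, since it is suited to induction.

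\begin{theorem}\label{vanish}
Let \(B\) be a monomial quotient of \(A\), let \(S\) be a finitely generated
\(S_0\)-algebra, and let \(S\to B\) be a map over~\(S_0\).
Then \(E_*(S)\to E_*(B)\) is zero.
\end{theorem}

\begin{proof}
We use induction on \((\dim S[1/p],\dim S)\) in the lexicographic order, for all
\(B\) at once. The zero ring has dimension \(-1\), and for it there is nothing to prove.
Since \(B\) is reduced, we may assume that \(S\) is reduced.

If \(S[1/p]\neq0\), choose \(f\in pS\) such that \(\Spec S[1/f]\) is regular and
dense in \(\Spec S[1/p]\). If \(S[1/p]=0\), then \(pB=0\), and we choose \(f\in S\)
such that \(\Spec S[1/f]\) is regular and dense in \(\Spec S\).
In both cases, the image of \(f\) in \(B\) is as in Section~\ref{s:blow}, and
\(S/f\) precedes \(S\) in the induction. Put \(J=\sqrt{fB}\). The ring \(B/J\) is a
monomial quotient by Corollaries~\ref{rootsB} and~\ref{quotient}.

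Let \(\alpha\in E_n(S)\). By the inductive hypothesis, \(\alpha\) dies in
\(E_n(B/J)\). It therefore dies on some \(S\)-algebra
\(S[x_1,\dots,x_k]/(h_1,\dots,h_m)\) that maps to \(B/J\). Lift the \(x_i\) to~\(B\).
The \(h_j\) then map into \(J\), so there are \(N\geq1\) and \(y_j\in B\) with
\(h_j^N=fy_j\). We obtain a factorization \(S\to S'\to B\) with
\[
S'=S[x_1,\dots,x_k,y_1,\dots,y_m]/(h_j^N-fy_j\mid1\leq j\leq m).
\]
The ring \(S'[1/f]\) is a polynomial ring over \(S[1/f]\), hence regular.
The ideal \(\fa=(f,h_1,\dots,h_m)\) of \(S'\) has the same radical as~\(f\), and
\(\alpha\) dies in \(E_n(S'/\fa)\). So the image of \(\alpha\) in \(E_n(S')\) lifts to a
class \(\tilde\alpha\in E_n(S',\fa)\). It suffices to show that \(\tilde\alpha\)
dies in \(E_n(B,J)\).

By Proposition~\ref{zr}, the class \(\tilde\alpha\) dies in \(E_n(V,D_V)\), where \(V\) is the
blowup of \(\Spec S'\) in some ideal \(\fb\) with radical \(\sqrt{fS'}\).
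Apply Theorem~\ref{blowup} to~\(\fb B\). By \eqref{i:inv}, the schemes \(X_G\) map
compatibly to~\(V\). By \eqref{i:red}, after passing to a cofinal part of the diagram,
these maps carry \(\partial X_G\) into~\(D_V\). We obtain a commutative square
\[
\begin{tikzcd}
E_n(S',\fa)\ar[r]\ar[d]&E_n(V,D_V)\ar[d]\\
E_n(B,J)\ar[r]&\varinjlim_GE_n(X_G,\partial X_G).
\end{tikzcd}
\]
The top map kills \(\tilde\alpha\), and the bottom map is an isomorphism
by~\eqref{i:eq}. Hence the left map kills \(\tilde\alpha\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(R\) be a smooth \(A\)-algebra. Write \(R=R_0\otimes_{S_0}A\), where
\(S_0\subset A\) is a finitely generated subring and \(R_0\) is smooth over~\(S_0\).
Every class in \(\NK_*(R)=E_*(A)\) comes from a finitely generated
\(S_0\)-subalgebra of~\(A\). So \(\NK(R)=0\) by Theorem~\ref{vanish}.
The same applies to each polynomial ring over~\(R\), and hence \(R\) is \(K\)-regular.
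\end{proof}

\subsection{Differential forms}

For a finitely generated \(\QQ\)-algebra \(S\), let \(F_j(S)\) be the fiber of
\[
\textstyle\bigwedge^jL_{S/\QQ}\to R\Gamma_{\mathrm{cdh}}(\Spec S,\Omega^j_{-/\QQ}).
\]
The following is proved in~\cite{CHWW}, using the description of cdh-fibrant
Hochschild homology from~\cite{CHW}.

\begin{theorem}[Cortiñas--Haesemeyer--Walker--Weibel]\label{chww}
There is a natural isomorphism
\[
\NK_n(S)\simeq\bigoplus_{j\geq0}\pi_{n-1-j}F_j(S)\otimes_\QQ t\QQ[t].
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{hkr}]
Let \(S\) run over the finitely generated \(\QQ\)-subalgebras of~\(R\). By
Theorems~\ref{main} and~\ref{chww}, we have \(\varinjlim_SF_j(S)=0\) for all~\(j\). Hence
\[
\textstyle\bigwedge^jL_{R/\QQ}\simeq
\varinjlim_SR\Gamma_{\mathrm{cdh}}(\Spec S,\Omega^j_{-/\QQ}).
\]
The left side is connective and the right side is coconnective, so both are discrete.
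The last claim follows from the decomposition
\(\HH(R/\QQ)\simeq\bigoplus_j\bigwedge^jL_{R/\QQ}[j]\).
\end{proof}

\end{document}
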